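\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\hb}{\hspace*{\fill}$\Box$}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mob}{\operatorname{moeb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\parindent0pt
\parskip1ex

\title{\bf A direct count of stable quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Reineke's theorem that moduli spaces of stable quiver representations have a counting polynomial with integer coefficients, whose value at one is the Euler characteristic. A single involution on flags of subrepresentations replaces both the Hall algebra and the Harder-Narasimhan recursion, and yields the polynomials in closed form.
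\end{abstract}

\section{Introduction}

The moduli spaces of stable quiver representations constructed in \cite{Ki} are in general not proper, and the number of points over a finite field is one of their few accessible invariants. Reineke \cite[Theorem 6.2]{R} proved that, for every quiver, stability and dimension type, this number is a polynomial with integer coefficients in the size of the field, which specializes at one to the Euler characteristic.

His proof counts the semistable representations by the Harder-Narasimhan recursion of \cite{HNS}, inverts their sum in a completed Hall algebra, and transports the result to a twisted power series ring using Riedtmann's formula. Galois descent then leads to the absolutely stable representations. Mozgovoy and Reineke \cite{MR} keep all of these steps, and shorten the final calculation by $\lambda$-ring methods. Theirs appears to be the simplest proof in the literature; both proofs are described as ``highly indirect'' in \cite{RG}.

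In this paper, the theorem is obtained by counting block triangular matrices. We count {\it all} representations, with a sign, together with a flag of subrepresentations of at least the same slope. If the flag is chosen first, the result is visibly a rational function in the size of the field (Lemma \ref{flags}). If the representation is chosen first, the flags cancel in pairs unless a stable direct summand splits off (Proposition \ref{cancel}). Semistable representations therefore never have to be counted. Restriction of scalars (section \ref{scalars}) turns the comparison of the two counts into a closed formula (Theorem \ref{formula}), from which Reineke's theorem follows (Theorem \ref{main}). The formula needs only Schur's lemma, the structure of semisimple objects and Wedderburn's theorem. Geometry enters in section \ref{integral} alone.

Several ideas are borrowed. The involution is an adaptation of Weisner's theorem on Moebius functions \cite{W}. Cancellation among destabilizing flags is familiar from \cite{HNS} and from the theory of period domains \cite{O}, where strict inequalities are used to detect semistability. The Euler product in section \ref{count} is that of \cite[Theorem 4.2]{MR}, and the trace formula is applied as in \cite[Proposition 6.1]{R}. No result of these five papers is assumed. A closer comparison is made in section \ref{examples}.

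\section{Stable representations}\label{stable}

Let $Q$ be a finite quiver with vertex set $I$; oriented cycles are allowed. Its Euler form is $\langle d,e\rangle=\sum_{i}d_ie_i-\sum_{i\rightarrow j}d_ie_j$. We fix a linear function $\Theta:{\bf Z}I\rightarrow{\bf Z}$ and a slope $\mu\in{\bf Q}$, and put
$$\theta(d)=\Theta(d)-\mu\sum_{i\in I}d_i,\qquad\Lambda=\{d\in{\bf N}I\,:\,\theta(d)=0\}.$$
Thus $\Lambda$ consists of $0$ and the dimension types of slope $\mu$. For a finite dimensional representation $M$ of $Q$ over a field $k$, we write $\theta(M)=\theta(\dimv M)$.

As only one slope occurs, we include it in the terminology. We call $M$ semistable if $\theta(M)=0$ and $\theta(U)\leq0$ for all subrepresentations $U$. It is stable if, in addition, $M\neq0$ and $\theta(U)<0$ for $U\neq0,M$. It is absolutely stable if it is stable over every finite extension of $k$, and polystable if it is a (possibly empty) direct sum of stables. We denote by $a_d(q)$ the number of isomorphism classes of absolutely stable representations over ${\bf F}_q$ of dimension type $d\in\Lambda\setminus0$.

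The image of a morphism between semistables has $\theta\geq0$ as a quotient and $\theta\leq0$ as a subrepresentation. Hence, as is well known \cite{Ki}, the semistables form an abelian category whose simple objects are the stables.

From now on, let $k={\bf F}_q$, and let ${\cal S}$ be a set of representatives for the isomorphism classes of stable representations over $k$. By the theorems of Schur and Wedderburn, $E_S=\End(S)$ is a field for each $S\in{\cal S}$, say with $q_S=q^{r_S}$ elements. We use the following standard properties of semisimple objects. A polystable representation $\bigoplus_SS^{m_S}$ has automorphism group $\prod_S{\rm GL}_{m_S}(E_S)$, and its subrepresentations with $\theta\geq0$ are its direct summands. For $H\otimes_{E_S}S$, where $H$ is a finite dimensional $E_S$-vector space, these are the $W\otimes_{E_S}S$ for subspaces $W\subset H$.

Both of the next two sections rest on the following observation.

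\begin{lemma}\label{test}
Let $M\neq0$ be a representation with $\theta(M)=0$. Among the non-zero subrepresentations with the largest value of $\theta$, let $N$ be a minimal one. Then every subrepresentation $U$ satisfies $\theta(U+N)\geq\theta(U)$. If equality holds and $N\not\subset U$, then $U\cap N=0$ and $N$ is stable.
\end{lemma}

\proof Since $\theta(N)\geq\theta(M)=0$, the value $\theta(N)$ is maximal among all subrepresentations. Thus $\theta(U+N)-\theta(U)=\theta(N)-\theta(U\cap N)\geq0$. If equality holds and $U\cap N\neq N$, then $U\cap N=0$ by minimality. In this case $\theta(N)=0$, and minimality says that $N$ is stable.\hb

\section{Flags counted in two ways}\label{double}

\begin{definition}
Let $\theta(M)=0$. A flag $0=U_0\subsetneq U_1\subsetneq\ldots\subsetneq U_s=M$ of subrepresentations is admissible if $\theta(U_a)\geq0$ for all $a$. Define $\gamma(M)$ as the sum of $(-1)^s$ over all admissible flags of $M$; in particular, $\gamma(0)=1$.
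\end{definition}

For $e\in{\bf N}I$, put $\varphi_e(t)=\prod_{i\in I}\prod_{n=1}^{e_i}(1-t^{-n})$. For $d\in\Lambda$, define
\begin{equation}\label{B}
B_d(t)=\sum_{(d^1,\ldots,d^s)}(-1)^s\,\frac{t^{-\sum_{a\geq b}\langle d^a,d^b\rangle}}{\varphi_{d^1}(t)\cdots\varphi_{d^s}(t)}\ \in{\bf Q}(t),
\end{equation}
summing over the tuples of non-zero dimension types with sum $d$ such that $\theta(d^1+\ldots+d^a)\geq0$ for all $a$. The empty tuple gives $B_0=1$.

\begin{lemma}\label{flags}
We have $\sum_{[M]}\gamma(M)/|\Aut(M)|=B_d(q)$, where $[M]$ runs over all isomorphism classes of representations over $k$ of dimension type $d$.
\end{lemma}

\proof These classes are the orbits of $G=\prod_i{\rm GL}_{d_i}(k)$ in the space $R=\bigoplus_{i\rightarrow j}\Hom_k(k^{d_i},k^{d_j})$, with the automorphism groups as stabilizers. So the sum equals $|G|^{-1}\sum_{M\in R}\gamma(M)$. We now choose the flag first. The flags of graded subspaces of $\bigoplus_ik^{d_i}$ with subquotients of dimension types $d^1,\ldots,d^s$ form one orbit $G/P$. The group $P$ and the space $R'\subset R$ of representations preserving one such flag consist of block triangular matrices, whence
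$$|R'|=q^{\sum_{a\geq b}\sum_{i\rightarrow j}d^a_id^b_j},\qquad|P|=q^{\sum_{a\geq b}\sum_id^a_id^b_i}\prod_a\varphi_{d^a}(q).$$
Each tuple occurring in (\ref{B}) thus contributes $(-1)^s|R'|/|P|$, which is its summand there.\hb

\begin{proposition}\label{cancel}
Let $\theta(M)=0$. If $M$ is not polystable, then $\gamma(M)=0$. If $M\simeq\bigoplus_{S\in{\cal S}}S^{m_S}$, then
$$\frac{\gamma(M)}{|\Aut(M)|}=\prod_{S\in{\cal S}}\,\prod_{n=1}^{m_S}\frac1{1-q_S^n}.$$
\end{proposition}

\proof We use induction on the dimension. Let $M\neq0$, and choose $N$ as in Lemma \ref{test}.

Consider an admissible flag with $U_{s-1}+N\neq M$, and let $U_a$ be its last term not containing $N$. Then $W=U_a+N$ satisfies
$$U_a\subsetneq W\subset U_{a+1},\qquad W\neq M,\qquad\theta(W)\geq\theta(U_a)\geq0.$$
Delete $W$ from the flag if it is present, and insert it otherwise. This changes neither $U_a$ nor the sum of $N$ and the penultimate term. It is thus a sign-reversing involution, and all these flags cancel.

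In each remaining flag, $U=U_{s-1}$ satisfies $U+N=M$. Hence $N\not\subset U$ and $\theta(U+N)=0\leq\theta(U)$. By Lemma \ref{test}, $N$ is stable and $M=U\oplus N$. So $\gamma(M)=0$ unless $N$ is stable, in which case
$$\gamma(M)=-\sum_{U\,:\,U\oplus N=M}\gamma(U).$$
If $M$ is not polystable, then no such $U$ is, and $\gamma(M)=0$ by induction.

If $M$ is polystable, then $N$ is a direct summand, which is stable by minimality. Say $N\simeq S$, and put $m=m_S$. There are $|\Hom(M/N,N)|=q_S^{m-1}$ complements $U$, all isomorphic to $M/N$. Therefore
$$\gamma(M)=-q_S^{m-1}\gamma(M/N),\qquad|\Aut(M)|=q_S^{m-1}(q_S^m-1)\,|\Aut(M/N)|,$$
and the formula follows by induction.\hb

\section{Restriction of scalars}\label{scalars}

The relation between stable and absolutely stable representations is usually derived by Galois descent, following \cite{Kac}; see \cite[section 4]{R}. It is quicker to restrict scalars than to extend them.

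Let $K\supset k$ be a finite extension. Regarding a $K$-representation as a $k$-representation multiplies $\theta$ by $[K:k]$, and so preserves its sign. For $S\in{\cal S}$ and a $k$-embedding $\iota:E_S\rightarrow K$, we form the $K$-representation $S_\iota=K\otimes_{E_S}S$. It has dimension type $(\dimv S)/r_S$.

\begin{lemma}\label{restrict}
The assignment $(S,\iota)\mapsto S_\iota$ is a bijection onto the isomorphism classes of absolutely stable representations over $K$.
\end{lemma}

\proof A $k$-subrepresentation of $S_\iota$ with $\theta\geq0$ has the form $W\otimes_{E_S}S$ for a subspace $W\subset K$, and it is $K$-invariant only for $W=0$ or $W=K$. So $S_\iota$ is stable. The same argument applies to each finite extension of $K$, so $S_\iota$ is absolutely stable.

We recover $S$ as the only stable summand of $S_\iota$ over $k$, up to isomorphism. We recover $\iota$ from the action of $E_S$ on $\Hom_{kQ}(S,S_\iota)\simeq K$, which is a one-dimensional $K$-vector space. This proves injectivity.

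Now let $X$ be absolutely stable over $K$. Regard it as a $k$-representation, and choose $N$ as in Lemma \ref{test}. For $\lambda\in K^*$, the value $\theta(\lambda N)=\theta(N)$ is maximal, so equality holds in that lemma for $U=\lambda N$. If $\theta(N)>0$, we get $N\subset\lambda N$ for all $\lambda$. Then $N$ is a $K$-subrepresentation, contradicting the stability of $X$. So $\theta(N)=0$, and $N$ is isomorphic to some $S\in{\cal S}$.

The field $E_S$ acts $K$-linearly on $H=\Hom_{kQ}(S,X)\neq0$. Suppose that it has a common eigenvector $f$, say $fe=\iota(e)f$ for $e\in E_S$. Then $\lambda\otimes v\mapsto\lambda f(v)$ is a non-zero morphism $S_\iota\rightarrow X$ of stable $K$-representations, thus an isomorphism; in particular, $\dim_KH=1$. Since $E_S$ is commutative, an eigenvector does exist after a finite extension of $K$, which affects neither the dimension of $H$ nor the absolute stability of $X$. Hence $\dim_KH=1$ in any case, and $f$ already exists over $K$.\hb

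\section{The counting formula}\label{count}

We work with ordinary commutative power series in variables $x_i$ for $i\in I$. Define rational functions $L_d(t)\in{\bf Q}(t)$ by
$$\log\sum_{d\in\Lambda}B_d(t)x^d=\sum_{d\in\Lambda\setminus0}L_d(t)x^d.$$
Like the $B_d$, they have no poles at prime powers. We write $\mob$ for the number-theoretic Moebius function, and $n|d$ if $n$ divides every $d_i$.

\begin{theorem}\label{formula}
For all $d\in\Lambda\setminus0$ and all prime powers $q$, we have $a_d(q)=A_d(q)$, where
$$A_d(t)=(1-t)\sum_{n|d}\frac{\mob(n)}{n}L_{d/n}(t^n)\ \in{\bf Q}(t).$$
\end{theorem}

\proof Lemma \ref{flags} and Proposition \ref{cancel} give
$$\sum_{d\in\Lambda}B_d(q)x^d=\prod_{S\in{\cal S}}f_{q_S}(x^{\dimv S}),\quad\mbox{where}\quad f_u(z)=\sum_{m\geq0}\frac{z^m}{(1-u)\cdots(1-u^m)}.$$
The product makes sense because ${\cal S}$ is finite in each dimension type. Comparing coefficients shows $f_u(uz)=(1-z)f_u(z)$, and taking logarithms yields Euler's identity $\log f_u(z)=\sum_{m\geq1}z^m/(m(1-u^m))$. Substituting $n=mr_S$, we find
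$$\sum_dL_d(q)x^d=\sum_{n\geq1}\frac1{n(1-q^n)}\sum_{S\,:\,r_S|n}r_S\,x^{n(\dimv S)/r_S}.$$
The field $E_S$ has $r_S$ embeddings over $k$ into ${\bf F}_{q^n}$ if $r_S|n$, and none otherwise. By Lemma \ref{restrict}, the inner sum is therefore $\sum_ea_e(q^n)x^{ne}$. Thus
$$L_d(q)=\sum_{n|d}\frac{a_{d/n}(q^n)}{n(1-q^n)}.$$
This holds for all $d$ and all $q$, so Moebius inversion gives the claim.\hb

\section{Integrality and the Euler characteristic}\label{integral}

We recall two facts from geometry.
\begin{itemize}
\item The moduli space $Y=M_d^s(Q)_k$ is a $k$-variety whose $\overline k$-points are the isomorphism classes of stable $\overline k$-representations of dimension type $d$. The Frobenius $F$ acts on them by raising matrix entries to the $q$-th power (\cite{Ki,Ses}; see also \cite{HS}).
\item For a prime $\ell\nmid q$ and $\alpha\in\overline{\bf Q}_\ell^{\,*}$, let $e_\alpha\in{\bf Z}$ be the alternating sum over $i$ of the multiplicities of $\alpha$ as an eigenvalue of the (invertible) Frobenius operator on $H^i_c(Y_{\overline k},\overline{\bf Q}_\ell)$. Grothendieck's trace formula \cite{De} states that $|Y({\bf F}_{q^n})|=\sum_\alpha e_\alpha\alpha^n$ for all $n\geq1$. By definition, $\chi_c(Y_{\overline k})=\sum_\alpha e_\alpha$.
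\end{itemize}

\begin{theorem}[Reineke]\label{main}
For every $d\in\Lambda\setminus0$, we have $A_d(t)\in{\bf Z}[t]$. For every finite field $k={\bf F}_q$, the moduli space $Y=M_d^s(Q)_k$ satisfies
$$|Y(k)|=a_d(q)=A_d(q)\qquad\mbox{and}\qquad\chi_c(Y_{\overline k})=A_d(1).$$
\end{theorem}

\proof Write $A_d=\sum_mc_mt^m+\rho$, with a polynomial over ${\bf Q}$ and a rational function $\rho$ vanishing at infinity. Let $c$ be a common denominator of the $c_m$. By Theorem \ref{formula}, the values of $c\rho$ at prime powers are integers. They tend to zero, so $\rho$ has infinitely many zeroes, and $\rho=0$.

Representations, subrepresentations and morphisms over $\overline k$ are defined over finite subfields, so Lemma \ref{restrict} also holds for $K=\overline k$. The Frobenius sends $S_\iota$ to $S_{F\iota}$, and $F\iota=\iota$ if and only if $E_S=k$. Thus $Y(k)$ corresponds to the $S\in{\cal S}$ of dimension type $d$ with $E_S=k$. By the case $K=k$ of the lemma, there are $a_d(q)$ of these. Replacing $k$ by ${\bf F}_{q^n}$ and $F$ by $F^n$, we get
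$$\sum_mc_m(q^m)^n=a_d(q^n)=|Y({\bf F}_{q^n})|=\sum_\alpha e_\alpha\alpha^n\qquad\mbox{for all }n\geq1.$$
The sequences $(\alpha^n)_{n\geq1}$ for distinct $\alpha\neq0$ are linearly independent. Hence $c_m=e_{q^m}\in{\bf Z}$, all other $e_\alpha$ vanish, and $A_d(1)=\sum_\alpha e_\alpha$.\hb

\section{Examples and comparison}\label{examples}

We recover by hand two polynomials which were found by computer in \cite[section 7]{R}. In both cases $\Lambda={\bf N}d$, so that Theorem \ref{formula} reads
$$A_d(t)=(1-t)B_d(t),\qquad A_{2d}(t)=(1-t)\Big(B_{2d}(t)-\tfrac12B_d(t)^2-\tfrac12B_d(t^2)\Big).$$
We abbreviate $u=t^m$ and $g=(t^2-1)(t^2-t)$.

\example For the quiver with one vertex and $m$ loops, and $\theta=0$, we have $B_1=u/(1-t)$ and $B_2=((t+1)u^3-u^4)/g$. Thus
$$A_2(t)=\frac{u^2(u-1)(u-t)}{t(t^2-1)}.$$

\example For the quiver with $m$ arrows $i\rightarrow j$, take $\Theta(e)=e_i$, $\mu=\frac12$ and $d=i+j$. The tuples $(d)$ and $(i,j)$ give $B_d=(1-u)/(t-1)^2$. The twelve tuples for $2d$ give
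$$g^2B_{2d}=1-u^4+2(t+1)(u^2-1)+(t+1)^2(u^3-2u^2+1),$$
and we obtain
$$A_{2d}(t)=\frac{(u-1)(u-t)^2(u-t^2)}{t^2(t-1)(t^2-1)^2}.$$

Finally, we relate the proof to the earlier ones. For semistable $M$, the numbers $\gamma(M)$ turn out to be the coefficients of the Hall algebra inverse in \cite[Lemma 3.4]{R}, which are determined there using socles and the $q$-binomial theorem. The sum (\ref{B}) is the formula of \cite[Corollary 6.2]{HNS} for the semistable locus, with the opposite sign and with weak instead of strict inequalities. Accordingly, Theorem \ref{formula} could also be extracted from that formula and \cite[Theorem 4.1]{MR} by expanding a geometric series.

The simplification comes from defining $\gamma$ by admissible flags on all representations with $\theta=0$. Its total is then a sum over an affine space, which requires no theory. Unstable representations and non-split semistable ones are removed by one and the same involution, and the surviving flags give the value of $\gamma$ on the polystable ones.

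\begin{thebibliography}{99}

\bibitem{De} P. Deligne, {\it Rapport sur la formule des traces}, in: Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem{HS} V. Hoskins, F. Schaffhauser, {\it Rational points of quiver moduli spaces}, Ann. Inst. Fourier 70 (2020), 1259--1305.

\bibitem{Kac} V. Kac, {\it Root systems, representations of quivers and invariant theory}, in: Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer, 1983, 74--108.

\bibitem{Ki} A. King, {\it Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{MR} S. Mozgovoy, M. Reineke, {\it On the number of stable quiver representations over finite fields}, J. Pure Appl. Algebra 213 (2009), 430--439; arXiv:0708.1259.

\bibitem{O} S. Orlik, {\it The cohomology of period domains for reductive groups over finite fields}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 63--77.

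\bibitem{HNS} M. Reineke, {\it The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003), 349--368.

\bibitem{R} M. Reineke, {\it Counting rational points of quiver moduli}, Int. Math. Res. Not. 2006, Art. ID 70456; arXiv:math/0505389.

\bibitem{RG} M. Reineke, {\it Counting generating spaces of matrices}, arXiv:2510.06959.

\bibitem{Ses} C. S. Seshadri, {\it Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977), 225--274.

\bibitem{W} L. Weisner, {\it Abstract theory of inversion of finite series}, Trans. Amer. Math. Soc. 38 (1935), 474--484.

\end{thebibliography}

\end{document}
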